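\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\GJ}{\mathcal J}
\newcommand{\GL}{\mathcal L}
\newcommand{\GR}{\mathcal R}
\newcommand{\GH}{\mathcal H}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\One}{\mathsf{T_{\!1}S}}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{The structure of absolutely closed semigroups}
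\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A semigroup is {\em absolutely $\C$-closed} if its homomorphic images in topological semigroups of the class $\C$ are closed. Let $\C$ be any class of Hausdorff topological semigroups containing all zero-dimensional ones. We prove that a countable semigroup is absolutely $\C$-closed if and only if it is chain-finite, all but finitely many of its elements are regular, its maximal subgroups are absolutely $\C$-closed, and the fixed points of finitely many semigroup polynomials of degree at least two form a cofinite set. The same holds for every semigroup with countable subgroups and countably many nonregular elements. This gives a noncommutative version of a characterization of Banakh and Bardyla. We also solve their center problem, with no restriction on cardinality: the center of every absolutely $\C$-closed semigroup is absolutely $\C$-closed.
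\end{abstract}
\maketitle

\section{Introduction and Main Results}

A semigroup can be so rigid that no homomorphism into a topological semigroup adds a new limit point to it. This property is defined by reference to all ambient semigroups, and one would like to read it off the multiplication table. Stepp \cite{Stepp} did so for semilattices in 1975. Banakh and Bardyla did so for commutative semigroups \cite{ACS} and for countable cancellative semigroups \cite{BB2}. Here we assume neither commutativity nor cancellation.

We write $\One$, $\Haus$ and $\Zero$ for the classes of $T_1$, Hausdorff, and Hausdorff zero-dimensional topological semigroups.

\begin{definition*} Given a class $\C$ of topological semigroups, we say that a semigroup $X$ is
\begin{itemize}
\item {\em $\C$-closed} if $X$ is closed in every $Y\in\C$ containing it as a discrete subsemigroup;
\item {\em projectively} ({\em ideally}) {\em $\C$-closed} if all quotients of $X$ by congruences (by ideals) are $\C$-closed;
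\item {\em absolutely $\C$-closed} if every homomorphism $X\to Y\in\C$ has closed image.
\end{itemize}
\end{definition*}

Absolute closedness is the strongest of these properties and passes to homomorphic images. A semigroup $X$ is
\begin{itemize}
\item {\em chain-finite} if every set $I\subseteq X$ with $xy\in\{x,y\}$ for all $x,y\in I$ is finite;
\item {\em bounded} if for some $n\in\IN$ all $n$-th powers in $X$ are idempotents;
\item {\em group-finite} ({\em group-countable}) if all its subgroups are finite (countable);
\item {\em Clifford+finite} if the union $H(X)$ of its subgroups is cofinite in $X$.
\end{itemize}
Our starting point is \cite[Theorem 1.5]{ACS}.

\begin{theorem}[Banakh--Bardyla]\label{t:BB} Let $\Zero\subseteq\C\subseteq\Haus$. The absolutely $\C$-closed commutative semigroups are exactly the commutative semigroups which are chain-finite, bounded, group-finite and Clifford+finite.
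\end{theorem}

For noncommutative semigroups, the known necessary conditions mostly concern the center and the viable idempotents \cite{Ban,BB,GCCS,ACS}. Characterizations are available for countable cancellative semigroups \cite{BB2} and, when the ambient semigroups are inverse, for primitive inverse semigroups \cite{BGP}. Three of the four conditions of Theorem~\ref{t:BB} have to be replaced, and we now describe their replacements.

A {\em semigroup polynomial} of {\em degree} $d\ge1$ on $X$ is a map $f(x)=a_0xa_1\cdots xa_d$ with coefficients in $X^1=X\cup\{1\}$. Put $\Fix(f)=\{x\in X:f(x)=x\}$. An element $x$ is {\em regular} if $x\in xXx$.

\begin{definition*} A semigroup $X$ is called
\begin{itemize}
\item {\em regular+finite} ({\em regular+countable}) if it has only finitely (countably) many nonregular elements;
\item {\em polyperiodic} if $\bigcup_{f\in F}\Fix(f)$ is cofinite in $X$ for some finite family $F$ of semigroup polynomials of degree $\ge2$.
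\end{itemize}
A group $G$ is called {\em projectively Zariski-discrete} if for every normal subgroup $N$ there is a finite family $F$ of semigroup polynomials on $G$ with $G\setminus N=\bigcup_{f\in F}f^{-1}[N]$.
\end{definition*}

For a countable group the last property means that no quotient has a nondiscrete $T_1$ semigroup topology. Infinite examples are the bounded simple nontopologizable groups of \cite{KOO}.

Our first main result is the following characterization. It applies to all countable semigroups, and to regular semigroups of any size whose subgroups are countable.

\begin{theorem}\label{t:main} Let $\Zero\subseteq\C\subseteq\Haus$. For a group-countable regular+countable semigroup $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is absolutely $\C$-closed;
\item $X$ is chain-finite, regular+finite and polyperiodic, and its maximal subgroups are absolutely $\C$-closed;
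\item $X$ is chain-finite, regular+finite and polyperiodic, and its maximal subgroups are projectively Zariski-discrete.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:regular} A group-finite regular semigroup is absolutely $\Haus$-closed if and only if it is chain-finite and polyperiodic. In particular, a semigroup of idempotents is absolutely $\Haus$-closed if and only if it is chain-finite.
\end{corollary}

\begin{corollary}\label{c:fg} A finitely generated absolutely $\Zero$-closed semigroup has finitely many $\GH$-classes. If it is group-finite, then it is finite.
\end{corollary}

Boundedness and the Clifford+finite property can fail even for inverse semigroups with finite subgroups.

\begin{example} For $n\ge3$ let $D_n$ be the dihedral group of order $2n$. Put $X=\{1,a\}\cup\bigsqcup_nD_n\cup\{0\}$, where $a^2=1$, the element $a$ multiplies each $D_n$ on both sides as a fixed reflection of $D_n$, and $D_nD_m=\{0\}$ for $n\ne m$. Every $x\in D_n$ satisfies $x=x^3$ or $x=xaxax$. By Theorem~\ref{t:main}, the unbounded semigroup $X$ is absolutely $\Haus$-closed. Its cofinite ideal $X\setminus\{1,a\}$ is not: on this ideal every polynomial other than a power map vanishes on almost all $D_n$.
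\end{example}

\begin{example} Let $X$ consist of the following partial bijections of $\w\times\{0,1\}$: the identity, the flip $a:(n,i)\mapsto(n,1-i)$, all maps $\{(n,i)\}\to\{(n,j)\}$, and the empty map. Every $x\in X$ satisfies $x=x^2$ or $x=xax$. So $X$ is absolutely $\Haus$-closed, although it is not Clifford+finite.
\end{example}

Two parts of the proof of Theorem~\ref{t:main} need no countability assumption.

\begin{theorem}\label{t:green} Let $J$ be a $\GJ$-class of a semigroup $X$.
\begin{enumerate}
\item If $X$ is ideally $\Zero$-closed, then the principal factor of $J$ is either finite and null, or completely $0$-simple.
\item If $X$ is projectively $\Zero$-closed, then $J$ contains finitely many $\GH$-classes.
\item If $X$ is absolutely $\Zero$-closed, then so is every maximal subgroup in $J$.
\end{enumerate}
\end{theorem}

Statement (2) extends the result of Gutik and Pavlyk \cite{GP} that infinite semigroups of matrix units are not closed. For subgroups whose identity is viable, (3) is \cite[Theorem 1.7(6)]{GCCS}.

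\begin{theorem}\label{t:if} Let $\C\subseteq\Haus$. A chain-finite regular+finite polyperiodic semigroup is absolutely $\C$-closed whenever its maximal subgroups are absolutely $\C$-closed.
\end{theorem}

Let $Z(X)$ be the center of $X$. The following question was posed in \cite[Problem 1.10]{ACS} and again in \cite[Problem 1.11]{BV}.

\begin{problem}[Banakh--Bardyla]\label{prob} Does absolute $\C$-closedness pass from $X$ to $Z(X)$?
\end{problem}

Banakh \cite{Ban} answered it affirmatively for $\C=\One$. For Hausdorff classes, \cite{ACS} gives partial answers, which require viable central idempotents and commutativity or cardinality assumptions. Our second main result removes all these requirements.

\begin{theorem}\label{t:center} Let $\Zero\subseteq\C\subseteq\Haus$. The center of every absolutely $\C$-closed semigroup is absolutely $\C$-closed.
\end{theorem}

Besides Theorem~\ref{t:green}(1), the new ingredient is a uniform bound for groups.

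\begin{theorem}\label{t:group} For every projectively $\Zero$-closed group $G$ there is $m\in\IN$ such that $z^m=1$ for every central element $z$ of every quotient group of $G$.
\end{theorem}

\begin{remark} We do not obtain a characterization without the countability assumptions of Theorem~\ref{t:main}. Its proof uses the polyboundedness of closed countable groups, which can fail for uncountable groups \cite{BanS}. We do not know whether every absolutely $\Zero$-closed semigroup is chain-finite and regular+finite.
\end{remark}

Section~\ref{s:zero} contains two constructions of non-closed embeddings, from which Theorem~\ref{t:green} is derived in Section~\ref{s:green}. Theorem~\ref{t:if} is proved in Section~\ref{s:if}. The necessity part of Theorem~\ref{t:main} occupies Sections~\ref{s:chains}--\ref{s:main}. Sections~\ref{s:group} and \ref{s:center}, which do not depend on Sections~\ref{s:if}--\ref{s:main}, solve Problem~\ref{prob}.

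\section{Preliminaries}

Here $\w=\{0,1,\dots\}$ and $\IN=\w\setminus\{0\}$. Finite sets are countable. The standard facts on semigroups used below can be found in \cite[Chapters 2, 3]{CP}.

\subsection{Quotients by ideals} By $X^1$ and $X^0$ we denote $X$ with a new identity and a new zero, respectively. If $X$ has a topology, then the new point is isolated. We write $x\preceq y$ if $x\in X^1yX^1$, and $x\prec y$ if moreover $y\not\preceq x$. This preorder induces a partial order on the $\GJ$-classes. Green's classes of $x$ are denoted by $J_x,L_x,R_x,H_x$.

For a possibly empty ideal $I$, let $X/I$ be the set $(X\setminus I)\cup\{0\}$ in which the products falling into $I$ are replaced by $0$. With this convention $X/\emptyset=X^0$. A homomorphic image of $X^0$ exceeds that of $X$ by at most one point. Hence $X/I$ inherits absolute and projective $\Zero$-closedness from $X$, and is $\Zero$-closed if $X$ is ideally $\Zero$-closed.

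For $A\subseteq X$ put $X_A=X/I$, where $I=\{x\in X:a\not\preceq x\mbox{ for all }a\in A\}$. For nonzero elements of $X/I$, regularity, the preorder $\preceq$ and Green's relations are the same as in $X$.

\subsection{Thin semigroups} For a $\GJ$-class $J$, the {\em principal factor} $J\cup\{0\}$ is the smallest nonzero ideal of $X_J$. It is either $0$-simple or {\em null} (all products are zero). In the latter case $J$ has no regular elements. A $0$-simple semigroup is completely $0$-simple if and only if it has a minimal nonzero idempotent, if and only if it has a $0$-minimal right ideal and a $0$-minimal left ideal. If $J\cup\{0\}$ is completely $0$-simple, then all elements of $J$ are regular, and the Rees Theorem and Green's Lemma give the following.
\begin{itemize}
\item[(G1)] Let $x\in J$ and $a\in X^1$. If $xa\in J$, then $xa\in R_x$. If $ax\in J$, then $ax\in L_x$.
\item[(G2)] For $x,y\in J$ we have $xy\in J$ if and only if $L_x\cap R_y$ contains an idempotent.
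\item[(G3)] For an $\GH$-class $H\subseteq J$ and a maximal subgroup $G\subseteq J$ there are $p,q,p',q'\in X^1$ such that $g\mapsto pgq$ and $x\mapsto p'xq'$ are mutually inverse bijections between $G$ and $H$.
\end{itemize}

We call $J$ {\em thin} if its principal factor is either finite and null, or completely $0$-simple with finitely many $\GH$-classes. We then speak of {\em null} and {\em regular} classes, respectively. A semigroup is {\em thin} if all its $\GJ$-classes are thin.

For $a\in X$ let $\rho_J(a)$ be the partial self-map of the set of $\GL$-classes of $J$ which sends $L_x$ to $L_{xa}$ whenever $xa\in J$. Maps act on the right here. Since $\GL$ is a right congruence, $\rho_J$ is a well-defined homomorphism. Its image is finite if $J$ is thin. For regular $J$,
\begin{equation}\label{eq:rho}
\rho_J(a)\ne\emptyset\quad\Longleftrightarrow\quad J\preceq J_a.
\end{equation}
Indeed, if $uav\in J$ and $e\in J$ is an idempotent with $euav=uav$, then $eu,eua\in J$. The other implication is clear.

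\begin{lemma}\label{l:Jclosed} Let $h:X\to Y\in\Haus$ be a homomorphism and $J$ a thin $\GJ$-class. If $h[G]$ is closed for each maximal subgroup $G\subseteq J$, then $h[J]$ is closed.
\end{lemma}

\begin{proof} Null classes are finite, so it suffices to treat an $\GH$-class $H$ of a regular class. Use (G3) and put $h(1)=1\in Y^1$. For $y\in\overline{h[H]}$, the point $y'=h(p')yh(q')$ lies in $\overline{h[G]}=h[G]$. The equality $y=h(pp')yh(q'q)$ holds on $h[H]$ and hence on its closure. So $y=h(p)y'h(q)\in h[H]$.
\end{proof}

\subsection{Extending the multiplication} For an ultrafilter $\U$ on a semigroup $S$ and $p,q\in S^1$, let $p\,\U q$ be the image of $\U$ under $x\mapsto pxq$. The next lemma is the theorem on extension by continuity \cite[I.8.5]{Bou}; associativity follows from density.

\begin{lemma}\label{l:extend} Let a semigroup $S$ be a dense subset of a regular Hausdorff space $Y$. Suppose that for all $y,z\in Y$ the product $st$ has a limit in $Y$ as $s,t\in S$ tend to $y,z$, respectively. Then the multiplication of $S$ extends to one making $Y$ a topological semigroup.
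\end{lemma}

\subsection{Countable groups} A group is {\em polybounded} if it is covered by finitely many fibers of semigroup polynomials. We use the following results from \cite{BB2}; the last equivalence is due to Podewski and Taimanov.

\begin{theorem}[Banakh--Bardyla]\label{t:BB2} Let $G$ be a countable group.
\begin{enumerate}
\item $G$ is $\Zero$-closed if and only if it is polybounded. In this case every $T_1$ semigroup topology on $G$ is a group topology.
\item $G$ is absolutely $\One$-closed if and only if no quotient of $G$ has a nondiscrete $T_1$ semigroup topology, if and only if $G$ is projectively Zariski-discrete.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:groups} Let $\Zero\subseteq\C\subseteq\One$. A countable group $G$ is absolutely $\C$-closed if and only if it is projectively Zariski-discrete.
\end{lemma}

\begin{proof} Theorem~\ref{t:BB2}(2) gives the ``if'' part. Suppose that $G$ is absolutely $\Zero$-closed and some quotient $H$ of $G$ has a nondiscrete $T_1$ semigroup topology. By Theorem~\ref{t:BB2}(1), it is a group topology. As $H$ is countable, a suitable countable family of neighborhoods of $1$ generates a coarser metrizable group topology. This topology is nondiscrete, so it is incomplete by the Baire Theorem. Together with one new point of its completion, $H$ generates a countable metrizable group. That group is zero-dimensional and $H$ is not closed in it, a contradiction.
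\end{proof}

\section{$\Zero$-closed semigroups with zero}\label{s:zero}

\begin{lemma}\label{l:A} Let $\U$ be a free ultrafilter on a semigroup $S$. Suppose that for every $a\in S^1$ there is $B\in\U$ such that $xay=xaz$ for all $x,y,z\in B$. Then $S$ is not $\Zero$-closed.
\end{lemma}

\begin{proof} The subspace $Y=S\cup\{p\,\U q:p,q\in S^1\}$ of $\beta S$ contains $S$ as a proper dense discrete subspace. We check the assumption of Lemma~\ref{l:extend}. For $s\in S$ and $p\,\U q$ the required limits are $sp\,\U q$ and $p\,\U qs$. For $p\,\U q$ and $p'\U q'$, take the set $B$ corresponding to $a=qp'$ and fix $z\in B$. Then $(pxq)(p'yq')=px(azq')$ for all $x,y\in B$, so the limit is $p\,\U(azq')$.
\end{proof}

\begin{lemma}\label{l:null} In a $\Zero$-closed semigroup with zero, every ideal $N$ with $N^2=\{0\}$ is finite. Consequently, $A\setminus A^2$ is finite for every ideal $A$ of an ideally $\Zero$-closed semigroup.
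\end{lemma}

\begin{proof} Lemma~\ref{l:A} applies to any free ultrafilter containing $N$. For the second statement, pass to the quotient by $A^2$.
\end{proof}

The remaining arguments of this section borrow the language of essential right ideals and singular elements from ring theory. Let $S\ne\{0\}$ be a semigroup with zero. For $a\in S^1$ put $\ann(a)=\{v\in S^1:av=0\}$. A right ideal is {\em essential} if it shares a nonzero element with every nonzero right ideal. Finite intersections of essential right ideals are essential.

\begin{lemma}\label{l:B} Let $S\ne\{0\}$ be a $\Zero$-closed semigroup with zero. Suppose that a set $P\subseteq S\setminus\{0\}$ meets every nonzero right ideal and that $\ann(x)$ is the same for all $x\in P$. Then $S$ has a $0$-minimal right ideal.
\end{lemma}

\begin{proof} The semigroup $S$ acts on the discrete set $\Omega=\{\ann(a):a\in S^1\}$ by
$$\ann(a)\cdot x=\{v:xv\in\ann(a)\}=\ann(ax).$$
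This gives a homomorphism $\sigma:S\to\Omega^\Omega\in\Zero$. Let $T$ be the closure of $\sigma[S]$. It is a semigroup with zero $\theta=\sigma(0)$. The open condition $\ann(1)\cdot t=S^1$ holds for $t=\sigma(x)$ only if $x=0$. Hence $\theta$ is isolated in $T$ and $\sigma^{-1}(\theta)=\{0\}$.

Let $Y$ be the disjoint union of $S$ and $T^*=T\setminus\{\theta\}$. Let $\pi:Y\to T$ be $\sigma$ on $S$ and the identity on $T^*$. Extend the multiplication of $S$ by putting $yz=\pi(y)\pi(z)$ when $y$ or $z$ belongs to $T^*$, where the value $\theta$ is read as $0\in S$. Then $Y$ is a semigroup and $\pi$ is a homomorphism.

Let $\mathcal D$ be the family of finite intersections of the right ideals
$$D_{a,b}=\{x\in S:b\notin axS^1\},\qquad a\in S^1,\ b\in S\setminus\{0\}.$$
Topologize $Y$ by the base consisting of the singletons of $S$ and the sets
$$O(W,D)=W\cup\{x\in D:\sigma(x)\in W\},$$
where $W\subseteq T^*$ is clopen and $D\in\mathcal D$. These sets are clopen. Since $0\notin O(W,D)$ and $b\notin D_{1,b}$, the space $Y$ is Hausdorff and zero-dimensional. The map $\pi$ is continuous.

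We check that the multiplication is continuous at a pair $(y,z)\notin S\times S$. If $\pi(y)\pi(z)=\theta$, then all nearby products are $0$. Otherwise let $O(W,D)$ be a neighborhood of $yz\in T^*$. All nearby products lie in $\pi^{-1}[W]$, and we must arrange that those with both factors in $S$ lie in $D$. If $y\in T^*$, then restrict the first factor to $O(T^*,D)$ and use that $D$ is a right ideal. If $y\in S$, then restrict the second factor, using $yD_{ay,b}\subseteq D_{a,b}$. Thus $Y\in\Zero$.

Now assume that $S$ has no $0$-minimal right ideal. Then each $D_{a,b}$ is essential. Indeed, if $z\notin D_{a,b}$, then $b=azv$ for some $v$. As $bS^1$ is not $0$-minimal, there is $w$ with $bw\ne0$ and $b\notin bwS^1$. Then $0\ne zvw\in D_{a,b}$.

For $a\in S^1$ the right ideal
$$E_a=\{x\in S:ax=0\mbox{ or }\ann(ax)=\ann(x)\}$$
is also essential, because for $z\notin E_a$ there is $v$ with $azv=0\ne zv$.

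So some ultrafilter $\U$ on $S$ contains $P$ and all the sets $D_{a,b}$ and $E_a$. On $P\cap E_a$ the function $x\mapsto\ann(ax)$ takes at most two values. Hence $\sigma(x)$ converges along $\U$ to some $t\in T$. We have $t\ne\theta$, as $\theta$ is isolated and $0\notin P$. Then $\U$ converges to $t$ in $Y$, contradicting the closedness of $S$.
\end{proof}

A semigroup $S\ne\{0\}$ with zero is {\em prime} if $xS^1y\ne\{0\}$ for all nonzero $x,y\in S$.

\begin{lemma}\label{l:prime} Let $S$ be a prime $\Zero$-closed semigroup having a nonzero ideal $M$ which is $0$-minimal or countable. Then $S$ has a $0$-minimal right ideal, and this right ideal is contained in every nonzero ideal of $S$.
\end{lemma}

\begin{proof} If $R$ is a $0$-minimal right ideal and $A$ is a nonzero ideal, then $RA\ne\{0\}$ and hence $R=RA\subseteq A$. So it suffices to find a set $P$ as in Lemma~\ref{l:B}.
\smallskip

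1. Let $M$ be $0$-minimal. First suppose that $S\cap\ann(m)$ is essential for every $m\in M$, and fix $d\in M\setminus\{0\}$. By primeness, $S^1d\setminus\{0\}$ meets every nonzero right ideal. So some ultrafilter $\U$ contains this set and all essential right ideals. It is free, since no nonzero $x$ satisfies $dS^1x=\{0\}$. For $a\in S^1$ the set $B=S^1d\cap\ann(da)\in\U$ satisfies $BaB=\{0\}$. This contradicts Lemma~\ref{l:A}.

Hence there are $m\in M$ and $z\in S\setminus\{0\}$ with $\ann(m)\cap zS^1=\{0\}$, that is, $\ann(mz)=\ann(z)$. In particular, $mz\ne0$. Put $P=\{x\in S^1z:mz\in S^1x\}$. For $x\in P$ we have $\ann(z)\subseteq\ann(x)\subseteq\ann(mz)=\ann(z)$. Given $y\ne0$, the ideal $S^1yS^1$ meets $M\setminus\{0\}$ and therefore contains $M$. Writing $m=uyv$, we get $yvz\in P\cap yS^1$.
\smallskip

2. Let $M$ be countable. We claim that there are $z\ne0$ and $a\in S^1$ such that $xax\ne0$ for every nonzero $x\in zS^1\cap S^1z$. Suppose not. Fix $z_0\in M\setminus\{0\}$ and write $z_0S^1=\{z_0a_k:k\in\w\}$. Recursively choose nonzero $z_{k+1}\in z_kS^1\cap S^1z_k$ with $z_{k+1}a_kz_{k+1}=0$. If $z_0a=z_0a_k$, then $z_iaz_j=z_ia_kz_j=0$ for all $i,j>k$. By primeness, no value occurs infinitely often in the sequence $(z_k)$. A free ultrafilter on its range then contradicts Lemma~\ref{l:A}.

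Take $z,a$ as claimed. Given nonzero $p\in S^1z$ and $q\in zS^1$, find $t$ with $x=qtp\ne0$. Then $xax\ne0$, so $paq\ne0$. In particular, $zaz\ne0$ and $\ann(paz)=\ann(z)$ for every nonzero $p\in S^1z$. By primeness, the set $P=S^1zaz\setminus\{0\}$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{t:green}}\label{s:green}

Put $S=X_J$ and $M=J\cup\{0\}$.
\smallskip

1. If $M^2=\{0\}$, then $M$ is finite by Lemma~\ref{l:null}. Otherwise $M$ is $0$-simple, and $S$ is prime because every nonzero ideal contains $M$. By Lemma~\ref{l:prime}, $S$ has a $0$-minimal right ideal $R\subseteq M$. For nonzero $r\in R$, the set $rM$ is a nonzero right ideal of $S$, so $rM=R$. Thus $R$ is a $0$-minimal right ideal of $M$. By symmetry $M$ has a $0$-minimal left ideal, and so it is completely $0$-simple.
\smallskip

2. We may assume that $M$ is completely $0$-simple. By (G1), identifying $\GH$-equivalent elements of $J$ defines a congruence on $S$. The quotient $\bar S$ is $\Zero$-closed. Suppose that $J$ has infinitely many $\GR$-classes. Then the image $L\subseteq\bar S$ of an $\GL$-class of $J$ is infinite. Let $x,y\in L$ and $a\in\bar S^1$. By (G1), the product $xay$ is either $x$ or $0$. Since $\GL$ is a right congruence, which case occurs does not depend on $x$. So every free ultrafilter on $L$ satisfies the assumption of Lemma~\ref{l:A}, a contradiction. Symmetrically, $J$ has finitely many $\GL$-classes.
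\smallskip

3. Let $G=H_e\subseteq J$ be a maximal subgroup with identity $e$, and let $h:G\to Y\in\Zero$ be a homomorphism. We use the Sch\"utzenberger representation. Let $r_1=e,r_2,\dots,r_n$ represent the $\GH$-classes in $R_e$. Each element of $R_e$ is uniquely of the form $gr_j$ with $g\in G$. For $a\in X$ let $\mu(a)$ be the $n\times n$ matrix over $Y^0$ whose $(i,j)$-entry is $h(g)$ if $r_ia=gr_j$ with $g\in G$, and is $0$ otherwise. By (G1), $\mu$ is a homomorphism to the semigroup of matrices over $Y^0$ with at most one nonzero entry in each row. This semigroup belongs to $\Zero$, so $\mu[X]$ is closed.

For $g\in G$ only the first column of $\mu(g)$ is nonzero. Its $i$-th entry is $h(r_ie)h(g)$ if $r_ie\in G$, and $0$ otherwise. So if a net $h(g_\alpha)$ converges to $y$, then $\mu(g_\alpha)$ converges to a matrix with $(1,1)$-entry $y$. This matrix lies in $\mu[X]$, whence $y\in h[G]$.

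\section{Proof of Theorem~\ref{t:if}}\label{s:if}

The theorem follows from Lemma~\ref{l:Jclosed} and the two lemmas of this section.

\begin{lemma}\label{l:thin} A chain-finite regular+finite polyperiodic semigroup $X$ is thin and has no infinite chain of $\GJ$-classes.
\end{lemma}

\begin{proof} The $\GJ$-classes without regular elements are finite and finite in number. They are null, since finite $0$-simple semigroups are regular. Any other class $J$ contains an idempotent, and by chain-finiteness a minimal one. So its principal factor is completely $0$-simple.

Suppose that $J$ has infinitely many $\GR$-classes. By polyperiodicity, some $\GL$-class of $J$ contains an infinite set $B$ of pairwise $\GR$-inequivalent fixed points of one polynomial $a_0xa_1x\cdots xa_d$ with $d\ge2$. Then $xa_1x\in J$ for all $x\in B$. Fix $b\in B$ and put $p=ba_1\in J$. For $x\in B$ the element $px$ is $\GL$-equivalent to $xa_1x$, so $L_p\cap R_x$ contains an idempotent by (G2). Thus $L_p$ contains infinitely many idempotents. Any two of them satisfy $ee'=e$, which contradicts chain-finiteness. The $\GL$-classes are treated symmetrically. Hence $X$ is thin.

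If $e,g$ are idempotents and $g=uev$, then $e'=evgue$ is an idempotent with $ee'=e'e=e'$ and $ue'v=g$. So every regular class below $J_e$ contains an idempotent below $e$. Therefore every finite chain of regular classes can be represented by a chain of idempotents. Each class has finitely many idempotents, so by K\"onig's Lemma the same holds for countably infinite chains. Since $X$ is chain-finite and has finitely many null classes, the lemma follows.
\end{proof}

\begin{lemma}\label{l:if} Let $X$ be a thin polyperiodic semigroup with no infinite chain of $\GJ$-classes. Let $h:X\to Y\in\Haus$ be a homomorphism under which each $\GJ$-class has closed image. Then $h[X]$ is closed.
\end{lemma}

\begin{proof} Adjoining identities, we may assume that $h$ is a homomorphism of monoids. Suppose that $y\in\overline{h[X]}\setminus h[X]$. Choose a $\preceq$-minimal $s\in X$ with $y\in\overline{h[XsX]}$. Since $h[J_s]$ is closed, there is an ultrafilter $\U$ containing the ideal $I=XsX\setminus J_s$ along which $h(x)$ converges to $y$. It is free, so it contains $\Fix(f)$ for a polynomial $f$ of degree $\ge2$.

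Write $f(x)=u(x)xa$, where $u$ is a semigroup polynomial and $a\in X$. For $x\in\Fix(f)$ we have $x=u(x)^kxa^k$ for all $k\in\IN$. Let $\V$ be the image of $\U$ under $u$. Then $I\in\V$, and $h(v)$ converges along $\V$ to some $w\in Y$. Passing to the limit gives $y=w^ky\,h(a^k)$. Hence
\begin{equation}\label{eq:lim}
h(p)y=\lim_{v\to\V}h(pv^k)\,y\,h(a^k)\qquad\mbox{for all $p\in X$ and $k\in\IN$.}
\end{equation}

For $B\in\V$ let $\langle B\rangle$ be the subsemigroup generated by $B$. The $\GJ$-classes meeting $\langle B\rangle$ form a downward directed family, which therefore has a smallest member $m(B)$. If $B'\subseteq B$, then $m(B)\preceq m(B')$. Among the sets $B\in\V$ contained in $I$, choose $B_0$ for which $J=m(B_0)$ is maximal. Then $J\prec J_s$. Put $K=\overline{h[XJX]}$ and note that $K\,h[X]\subseteq K$.

\begin{claim} $h(p)y\in K$ for every $p\in\langle B_0\rangle$.
\end{claim}

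\begin{proof} Let $p$ be a $\preceq$-minimal counterexample. Since $y\in\overline{h[X]}$, we have $p\notin J$, and so $J\prec J_p$. The homomorphism $\rho_{J_p}$ has finite image, so it takes a constant value $t$ on some $B\in\V$ with $B\subseteq B_0$. If all powers of $t$ were defined at $L_p$, then we would have $p\langle B\rangle\subseteq J_p$ and $J\prec J_p\preceq m(B)$, contrary to the choice of $B_0$. So there is $k$ such that $pv^k\prec p$ for all $v\in B$. By the minimality of $p$, we have $h(pv^k)y\in K$ for all $v\in B$. Now \eqref{eq:lim} gives $h(p)y\in K$, a contradiction.
\end{proof}

By the claim and \eqref{eq:lim} with $p=1$ and $k=1$, we get $y\in K$. This contradicts the minimality of $s$.
\end{proof}

\section{Chains of $\GJ$-classes in absolutely $\Zero$-closed semigroups}\label{s:chains}

Throughout this section $X$ is absolutely $\Zero$-closed. By Theorem~\ref{t:green} and Lemma~\ref{l:Jclosed}, $X$ is thin, and each of its $\GJ$-classes has closed image under every homomorphism $X\to Y\in\Zero$.

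\begin{lemma}\label{l:ideals} Let $\varphi:X\to Y\in\Zero$ be a homomorphism, $y\in Y$, and $\mathcal I$ a nonempty family of ideals of $X$. If $y\in\overline{\varphi[I_1\cap\dots\cap I_k]}$ for all $I_1,\dots,I_k\in\mathcal I$, then $y\in\varphi[\bigcap\mathcal I]$.
\end{lemma}

\begin{proof} Give each $X/I$ the discrete topology. The point $(y,(0)_{I\in\mathcal I})$ is in the closure of the image of $X$ in $Y\times\prod_{I\in\mathcal I}X/I$, and hence in the image itself.
\end{proof}

\begin{lemma}\label{l:ACCreg} There is no sequence $J_0\prec J_1\prec\cdots$ of regular $\GJ$-classes of $X$.
\end{lemma}

\begin{proof} Otherwise pick $x_n\in J_n$. The homomorphism $\rho=(\rho_{J_n})_{n\in\w}$ takes values in a product of finite semigroups, so the sequence $\rho(x_n)$ has a cluster point $y$. By \eqref{eq:rho}, no coordinate of $y$ is empty. Lemma~\ref{l:ideals}, applied to the single ideal $\bigcup_nX^1x_nX^1$, yields $n$ and $x\preceq x_n$ with $\rho(x)=y$. But then $\rho_{J_{n+1}}(x)=\emptyset$.
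\end{proof}

Let $\varphi$ be a homomorphism of $X$ onto a discrete semigroup, and let $e$ be an idempotent of the image. Then $R=\varphi^{-1}(e)$ is a subsemigroup. Applying Lemma~\ref{l:ideals} to the ideals $X^1rX^1$, $r\in R$, we see that there is a smallest $\GJ$-class meeting $R$. Denote it by $K(\varphi,e)$. It is regular, since it contains some $r\in R$ together with $r^2$. Let $C(\varphi)$ be the union of the classes $K(\varphi,e)$ over all idempotents $e\in\varphi[X]$. If $X$ is group-countable and $\varphi[X]$ is countable, then $C(\varphi)$ is countable.

\begin{lemma}\label{l:approx} Let $\varphi_n$, $n\in\w$, be homomorphisms of $X$ to discrete semigroups, and put $\psi_n=(\varphi_0,\dots,\varphi_n)$. For every regular $a\in X$ there is $a'\in\bigcup_nC(\psi_n)$ such that $\varphi_n(a')=\varphi_n(a)$ for all $n$.
\end{lemma}

\begin{proof} Write $a=aba$ and $e=ab$. The regular classes $K(\psi_n,\psi_n(e))$ form a nondecreasing sequence. By Lemma~\ref{l:ACCreg}, they are eventually equal to one class $K$. For large $n$ choose $r_n\in K$ with $\psi_n(r_n)=\psi_n(e)$. Then $\psi_n(r_ne)=\psi_n(e)$ and $r_ne\preceq r_na\preceq r_n$, so $r_na\in K$. Moreover, $\psi_n(r_na)=\psi_n(a)$. Thus for $\varphi=(\varphi_n)_{n\in\w}$ we have $\varphi(a)\in\overline{\varphi[K]}=\varphi[K]$.
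\end{proof}

\begin{lemma}\label{l:DCC} If $X$ is group-countable and regular+countable, then it contains no sequence $x_0\succ x_1\succ\cdots$.
\end{lemma}

\begin{proof} We begin with a claim about an arbitrary absolutely $\Zero$-closed semigroup $X'$.

\begin{claim}\label{cl:count} If $A$ is the range of a strictly decreasing sequence in $X'$, then $X'_A$ has no nonzero countable ideal.
\end{claim}

\begin{proof} Each nonzero ideal of $S=X'_A$ contains almost all elements of $A$. If $xS^1y=\{0\}$ for nonzero $x,y$, then $N=S^1xS^1\cap S^1yS^1$ is an infinite ideal with $N^2=\{0\}$, contrary to Lemma~\ref{l:null}. So $S$ is prime. If $S$ had a nonzero countable ideal, then by Lemma~\ref{l:prime} some nonzero element would lie below all elements of $A$. This is impossible, as it also lies above one of them.
\end{proof}

Suppose that $x_0\succ x_1\succ\cdots$ in $X$, and put $A=\{x_n:n\in\w\}$. By Claim~\ref{cl:count}, the ideal of $X_A$ generated by $x_n$ is uncountable. So it contains a nonzero regular element, which lies between $x_n$ and some $x_m$. This produces a strictly decreasing sequence $(y_n)$ of regular elements.

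Consider the homomorphism $\rho=(\rho_{J_{y_n}})_{n\in\w}$. By Lemma~\ref{l:approx}, it takes countably many values on regular elements. Hence $X'=\rho[X]$ is countable. By \eqref{eq:rho}, the $n$-th coordinate of $\rho(y_{n+1})$ is empty and that of $\rho(y_n)$ is not. So the sequence $\rho(y_n)$ is strictly decreasing in $X'$, which contradicts Claim~\ref{cl:count}.
\end{proof}

The next proof adapts the $T$-nilpotency argument familiar from perfect rings \cite{Bass}.

\begin{lemma}\label{l:ACC} If $X$ is group-countable and regular+countable, then it contains no sequence $x_0\prec x_1\prec\cdots$.
\end{lemma}

\begin{proof} Given such a sequence, put $A=\bigcup_nX^1x_nX^1$. Let $R$ be the ideal generated by the regular elements of $A$. If all $x_n$ were in $R$, then for each $n$ some regular element would lie between $x_n$ and some $x_m$, contradicting Lemma~\ref{l:ACCreg}. So almost all $x_n$ lie outside $R$, and the image $N$ of $A$ in $S=X/R$ is an infinite ideal.

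By Lemma~\ref{l:DCC}, for every $x\in A$ there is $n$ such that $x^n$ and $x^{2n}$ are $\GJ$-equivalent. Their class is not null, so $x^n\in R$. Thus all elements of $N$ are nilpotent. It follows that
\begin{equation}\label{eq:drop}
pa\prec p\qquad\mbox{for all $p\in S\setminus\{0\}$ and $a\in N$},
\end{equation}
because $p=upav$ would give $p=u^kp(av)^k=0$ for large $k$.

The set $F=N\setminus N^2$ is finite by Lemma~\ref{l:null}. By \eqref{eq:drop}, Lemma~\ref{l:DCC} and K\"onig's Lemma, the nonzero products of elements of $F$ have bounded length. Hence the subsemigroup $\langle F\rangle$ is finite. Writing an element of $N\setminus N^k$ as a longest possible product of elements of $N$, we see that it lies in $\langle F\rangle$. So the powers $N^k$ stabilize at an ideal $K=K^2$ which is cofinite in $N$. In particular, $K^2\ne\{0\}$.

Choose a $\preceq$-minimal $p\in S$ with $pK\ne\{0\}$. Since $pK=pKK$, there is $a\in K$ with $paK\ne\{0\}$. By \eqref{eq:drop}, this contradicts the minimality of $p$.
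\end{proof}

\begin{lemma}\label{l:cf} If $X$ is group-countable and regular+countable, then it has no infinite chain of $\GJ$-classes, and it is chain-finite and regular+finite.
\end{lemma}

\begin{proof} The first statement follows from Lemmas~\ref{l:DCC} and \ref{l:ACC}. A set $I$ with $xy\in\{x,y\}$ for all $x,y\in I$ consists of pairwise $\preceq$-comparable idempotents. So it meets finitely many $\GJ$-classes, and it is finite because $X$ is thin.

If $X$ is not regular+finite, then it has infinitely many null classes. By the Ramsey Theorem, infinitely many of them form an antichain. Let $A$ be their union. Then $A\cup\{0\}$ is an infinite ideal of $X_A$ with zero multiplication, contrary to Lemma~\ref{l:null}.
\end{proof}

\section{Polyperiodicity of absolutely $\Zero$-closed semigroups}\label{s:poly}

In the proof of \cite[Theorem 6.2]{ACS}, neighborhoods of zero are built from small powers of central elements of large order. We follow this idea, replacing powers by values of short noncommutative words.

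\begin{lemma}\label{l:poly} Every group-countable regular+countable absolutely $\Zero$-closed semigroup $X$ is polyperiodic.
\end{lemma}

\begin{proof} Call a subset of $X$ {\em small} if it is covered by a finite set and finitely many sets $\Fix(f)$ with $f$ of degree $\ge2$. Suppose that $X$ is not small.

\begin{claim}\label{cl:small} Every $\GJ$-class is small.
\end{claim}

\begin{proof} It suffices to consider an $\GH$-class $H$ of a regular class. Take $G,p,q,p',q'$ as in (G3). By Theorems~\ref{t:green}(3) and \ref{t:BB2}(1), $G$ is a finite union of fibers $f_i^{-1}(b_i)$ of semigroup polynomials on $G$. Each element of $H$ is then fixed by one of the polynomials $x\mapsto p\,(p'xq')\,f_i(p'xq')\,b_i^{-1}q$.
\end{proof}

Say that $a,b\in X^1$ {\em agree} on a regular class $J$ if $ax=bx$ and $xa=xb$ in $X_J$ for all $x\in J$. On $X$ this is a congruence; let $\tau_J$ be the quotient homomorphism. The class of $a$ is determined by the products $ax,xa\in J\cup\{0\}$, where $x$ runs over representatives of the finitely many $\GH$-classes of $J$. Since $J$ is countable, so is $\tau_J[X]$.

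\begin{claim}\label{cl:seq} There are pairwise incomparable regular classes $J_n$, points $x_n\in J_n$ $(n\in\w)$, and a countable set $D\subseteq X^1$ such that
\begin{enumerate}
\item for every $a\in X^1$ some $d\in D$ agrees with $a$ on all $J_n$;
\item every polynomial of degree $\ge2$ on $X$ fixes only finitely many $x_n$.
\end{enumerate}
\end{claim}

\begin{proof} By Lemma~\ref{l:cf}, the set $Q$ of nonregular elements is finite. Suppose that $J_i$ have been chosen for $i<n$, together with enumerations of the countable sets $C_i=C((\tau_{J_0},\dots,\tau_{J_i}))$. Let $F_n$ consist of $1$, the elements of $Q$, and the first $n$ elements of each $C_i$, $i<n$. By Claim~\ref{cl:small}, there is $x_n\notin Q\cup\bigcup_{i<n}J_i$ which is fixed by no polynomial of degree between $2$ and $n$ with coefficients in $F_n$. Put $J_n=J_{x_n}$.

By Lemma~\ref{l:approx}, the increasing union $D=\bigcup_nF_n$ satisfies (1). Replacing the coefficients of $f$ by elements that agree with them on $J_n$ does not affect the validity of $f(x_n)=x_n$. This gives (2). Finally, by Lemma~\ref{l:cf} and the Ramsey Theorem, we can pass to a subsequence of pairwise incomparable classes.
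\end{proof}

Let $S=X_A$, where $A=\bigcup_nJ_n$. In $S$ each $J_n\cup\{0\}$ is an ideal, so $J_nS^1J_m=\{0\}$ for $n\ne m$.

Write $D=\{d_i:i\in\IN\}$. Consider words in a variable $\xi$ of weight $1$ and letters $d_i$ of weight $i$. The weight of a word is the sum of the weights of its symbols. For $z\in J_n$ let $\|z\|\in\IN\cup\{\infty\}$ be the least weight of a word which contains $\xi$ at least twice and takes the value $z$ at $\xi=x_n$. There are finitely many words of each weight. So by Claim~\ref{cl:seq}(2), the numbers $m_n=\min\{n,\|x_n\|\}$ tend to infinity. For $k\in\IN$ put
$$V_k=\{0\}\cup\bigcup_{n\ge k}\{z\in J_n:\|z\|<m_n/k\}\quad\mbox{and}\quad W_k=V_k\cup\{x_n:n\ge k\}.$$
The sets $V_k$ decrease, their intersection is $\{0\}$, and $V_1$ contains no $x_n$.

\begin{claim}\label{cl:V} For all $a\in S^1$ and $k\in\IN$ there is $l$ with $aV_l\cup V_la\cup W_laW_l\subseteq V_k$.
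\end{claim}

\begin{proof} We may assume that $a\ne0$. Let $d_i$ agree with $a$ on all $J_n$. A nonzero element $z$ of the left-hand side lies in some $J_n$ with $n\ge l$. Concatenating words shows that $\|z\|\le i+2+2m_n/l$. It suffices to take $l\ge4k$ so large that $i+2<m_n/(2k)$ for all $n\ge l$.
\end{proof}

Let $\mathcal A$ be the Boolean algebra of subsets of $S$ which either contain or miss some $V_k$. It separates points, so we may regard $S$ as a dense subset of the Stone space of $\mathcal A$. An ultrafilter $\W$ on $S$ converges there to the point $[\W]=\W\cap\mathcal A$. Fix a free ultrafilter $\U$ containing $\{x_n:n\in\w\}$, and consider the subspace
$$Y=S\cup\{[p\,\U q]:p,q\in S^1\}.$$
Since $\U$ is free and $V_1\notin\U$, we have $[\U]\notin S$.

We verify the assumption of Lemma~\ref{l:extend}. The points of $S\setminus\{0\}$ are isolated. The neighborhoods of $0$ induce on $S$ the filter generated by the sets $V_k$. If $[p\,\U q]\ne0$, then $p\,\U q$ contains a set missing some $V_k$. All subsets of that set belong to $\mathcal A$, so the neighborhoods of $[p\,\U q]$ induce the ultrafilter $p\,\U q$ itself.

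For $s\in S\setminus\{0\}$ and $[p\,\U q]\ne0$, the limits of products are therefore $[sp\,\U q]$ and $[p\,\U qs]$. For $s$ and $0$ they are $0$ by Claim~\ref{cl:V}. At each point outside $S\setminus\{0\}$, the induced filter contains all the sets $pW_lq$, $l\in\IN$, for some fixed $p,q\in S^1$. By Claim~\ref{cl:V}, the products $p(W_l\,qp'\,W_l)q'$ are eventually contained in any given $V_k$. So for two such points the limit is $0$.

Thus $Y\in\Zero$ contains $S$ as a non-closed subsemigroup. This contradicts the absolute $\Zero$-closedness of $S$.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and its corollaries}\label{s:main}

The implication $(1)\Ra(3)$ of Theorem~\ref{t:main} follows from Lemmas~\ref{l:cf} and \ref{l:poly}, Theorem~\ref{t:green}(3) and Lemma~\ref{l:groups}. Lemma~\ref{l:groups} also gives $(3)\Ra(2)$, and $(2)\Ra(1)$ is Theorem~\ref{t:if}. Corollary~\ref{c:regular} is a special case.

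To prove Corollary~\ref{c:fg}, let $X$ be absolutely $\Zero$-closed and generated by a finite set $\Gamma$. Draw an arrow between distinct $\GJ$-classes $J$ and $J'$ if $J\Gamma$ meets $J'$. Since $J$ has finitely many $\GL$-classes, finitely many arrows leave it. Every class is reachable from the class of a generator, and by Lemma~\ref{l:DCC} there is no infinite path. By K\"onig's Lemma, $X$ has finitely many $\GJ$-classes. Both statements now follow from the thinness of $X$ and (G3).

\section{Proof of Theorem~\ref{t:group}}\label{s:group}

By a {\em jump} we mean a pair $N\subsetneq Z$ of normal subgroups of $G$ such that $Z/N$ is a finite cyclic central subgroup of $G/N$. Its {\em order} is $|Z/N|$. Two jumps $(N,Z)$ and $(N',Z')$ are {\em comparable} if $Z\subseteq N'$ or $Z'\subseteq N$.

Suppose that the theorem fails for $G$. Then there are jumps of arbitrarily large order. (A central element of infinite order yields such jumps after factoring out its powers.)

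\begin{claim} There is a sequence of pairwise comparable jumps with strictly increasing orders.
\end{claim}

\begin{proof} Suppose that $n$ pairwise comparable jumps of order $\le M$ have been chosen, where $M\in\IN$. Their terms, together with $\{1\}$ and $G$, form a series $K_0\subseteq\dots\subseteq K_{2n+1}$ in which each chosen jump is a pair of consecutive terms. Take a jump $(N,Z)$ of order $>M^{2n+1}$. By the Zassenhaus Lemma,
$$\frac{(Z\cap K_{i+1})K_i}{(N\cap K_{i+1})K_i}\cong\frac{(Z\cap K_{i+1})N}{(Z\cap K_i)N}.$$
The groups on the right are the factors of a series of $Z/N$. So they are cyclic, and for some $i$ the order exceeds $M$. The section on the left is central, because $[G,Z\cap K_{i+1}]\subseteq N\cap K_{i+1}$. It is thus a jump of order $>M$ lying between $K_i$ and $K_{i+1}$. In view of its order, $(K_i,K_{i+1})$ is not one of the chosen jumps. Hence the new jump is comparable with all of them.
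\end{proof}

Passing to a subsequence, we get jumps $(N_n,Z_n)$ of orders $m_n\to\infty$ which either increase or decrease. Let $z_nN_n$ generate $Z_n/N_n$. For $k\in\IN$ put
$$V_k=\bigcup_{n\ge k}\ \bigcup_{0<p<m_n/k}z_n^pN_n.$$
These sets are nonempty, decreasing and invariant under conjugation. They do not contain $1$, and their intersection is empty because the sets $Z_n\setminus N_n$ are pairwise disjoint. Moreover, $V_{2k}V_{2k}\subseteq V_k$. Indeed, for two factors from the same jump the exponents add up, and otherwise the product stays in the coset of the factor from the higher jump. We use the sets $V_k$ as one-sided neighborhoods, as on the Sorgenfrey line.
\smallskip

1. Assume that $Z_n\subseteq N_{n+1}$ for all $n$. Put $K=\bigcup_nN_n$ and $Y=G\sqcup G/K$, where products involving a point of $G/K$ are computed in $G/K$. Make the points of $G$ isolated, and give the point $gK\in G/K$ the basic neighborhoods $\{gK\}\cup gV_k$. For $a\in K$ we have $aV_k=V_k$ for all large $k$, so this does not depend on the representative $g$. The space $Y$ is a topological sum of Hausdorff spaces with one non-isolated point each, and hence is zero-dimensional. The multiplication is continuous since
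\begin{equation}\label{eq:V}
g(g'V_k)=(gV_k)g'=gg'V_k\quad\mbox{and}\quad(gV_{2k})(g'V_{2k})\subseteq gg'V_k.
\end{equation}
So $G$ is a non-closed discrete subsemigroup of $Y\in\Zero$.
\smallskip

2. Assume that $Z_{n+1}\subseteq N_n$ for all $n$. Passing to a quotient, we may assume that $\bigcap_nN_n=\{1\}$. The subgroups $N_n$ then define a Hausdorff group topology $\tau$ in which $V_k$ is open and $V_k\cup\{1\}$ is closed. Let $Y$ be the product of $G$ and the semilattice $(\{0,1\},\max)$. Make the points $(g,0)$ isolated, and give $(g,1)$ the basic neighborhoods
$$O_k(g)=\{(g,1)\}\cup(gV_k\times\{0,1\}).$$
Since $V_k\subseteq Z_k$, these sets are open and the projection $Y\to(G,\tau)$ is continuous. The set $O_k(g)$ is also closed: it is the preimage of the closed set $gV_k\cup\{g\}$ with one isolated point removed. So $Y$ is a zero-dimensional Hausdorff space, and its multiplication is continuous by \eqref{eq:V}. The discrete subsemigroup $G\times\{0\}$ is not closed in $Y$.
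\smallskip

Both cases contradict the projective $\Zero$-closedness of $G$.

\section{Proof of Theorem~\ref{t:center}}\label{s:center}

We need some notions from \cite{ACS}. For an idempotent $e\in X$, consider the subsemigroup $\frac{H_e}e=\{x\in X:xe=ex\in H_e\}$. The idempotent $e$ is {\em viable} if $X\setminus\frac{H_e}e$ is an ideal. For a set $A$ of idempotents, let $\sqrt[\IN]{A}$ be the set of elements having a power in $A$. The semigroup $X$ is {\em $A$-centrobounded} if there is $m\in\IN$ with the following property: whenever $e\in A$, $x,y\in\bigcap_{a\in A}\frac{H_a}a$, and the element $z=(xe)(ye)^{-1}$ of $H_e$ lies in $Z(X)$, we have $z^m=e$.

The next theorem collects \cite[Theorem 1.8]{ACS}, \cite[Theorem 1.7(7)]{GCCS} and \cite[Theorem 6.2]{ACS}.

\begin{theorem}[Banakh--Bardyla]\label{t:known} Let $X$ be an absolutely $\Zero$-closed semigroup and $A$ a set of viable idempotents of $X$.
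\begin{enumerate}
\item $Z(X)$ is chain-finite and group-finite, and each of its elements has an idempotent power.
\item The set $(Z(X)\cap\sqrt[\IN]{A})\setminus H(X)$ is finite.
\item If $X$ is $B$-centrobounded for every countably infinite set $B\subseteq A$, then for some $n\in\IN$ the $n$-th powers of all elements of $Z(X)\cap\sqrt[\IN]{A}$ are idempotents.
\end{enumerate}
\end{theorem}

We show that the assumptions of viability and centroboundedness are always met.

\begin{lemma}\label{l:viable} Every central idempotent $e$ of an ideally $\Zero$-closed semigroup is viable.
\end{lemma}

\begin{proof} If $e=uxv$, then $e=u(xe)v$, and so $xe=ex\in J_e$. By Theorem~\ref{t:green}(1) and (G1), $xe\in H_e$. Conversely, $xe\in H_e$ implies $e\preceq x$. Thus $\frac{H_e}e=\{x:e\preceq x\}$, and the complement of this set is an ideal.
\end{proof}

\begin{lemma}\label{l:centro} An absolutely $\Zero$-closed semigroup $X$ is $B$-centrobounded for every set $B$ of viable idempotents.
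\end{lemma}

\begin{proof} We may assume that $C=\bigcap_{e\in B}\frac{H_e}e$ is nonempty. It is a subsemigroup whose complement is an ideal. So $C^0=X/(X\setminus C)$ is absolutely $\Zero$-closed. The same holds for $C$, since a homomorphism $C\to Y$ extends to $C^0\to Y^0$. Let $G$ be the image of $C$ under the homomorphism $x\mapsto(xe)_{e\in B}$ to the group $\prod_{e\in B}H_e$. Then $G$ and $G^0$ are absolutely $\Zero$-closed.

By Lemma~\ref{l:B} with $S=G^0$ and $P=G$, the semigroup $G$ has a minimal right ideal $R$. For $r\in R$ we have $r\in R=r^2G$. Cancelling $r$ in the ambient group gives $1\in rG\subseteq R$. Hence $R=G$ and $1\in rG$ for every $r\in G$. So $G$ is a group.

Let $m$ be the number given by Theorem~\ref{t:group} for $G$. For $e\in B$, the set $Ce$ is a quotient group of $G$. If $x,y\in C$ and $z=(xe)(ye)^{-1}\in Z(X)$, then $z$ is a central element of $Ce$. Therefore $z^m=e$.
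\end{proof}

Now let $X$ be absolutely $\C$-closed, where $\Zero\subseteq\C\subseteq\Haus$, and let $A$ be the set of its central idempotents. They are viable by Lemma~\ref{l:viable}. By Theorem~\ref{t:known}(1), the semigroup $Z(X)$ is chain-finite and group-finite, it is contained in $\sqrt[\IN]{A}$, and $H(Z(X))=Z(X)\cap H(X)$. By Theorem~\ref{t:known}(2), it is Clifford+finite. By Lemma~\ref{l:centro} and Theorem~\ref{t:known}(3), it is bounded. Theorem~\ref{t:BB} now shows that $Z(X)$ is absolutely $\C$-closed.

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, {\em Injectively and absolutely $\One$-closed semigroups}, arXiv:2208.00074.

\bibitem{BanS} T.~Banakh, {\em A non-polybounded absolutely closed $36$-Shelah group}, arXiv:2212.01750.

\bibitem{BB} T.~Banakh, S.~Bardyla, {\em Characterizing categorically closed commutative semigroups}, J. Algebra {\bf 591} (2022), 84--110.

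\bibitem{BB2} T.~Banakh, S.~Bardyla, {\em Categorically closed countable semigroups}, arXiv:2111.14154.

\bibitem{GCCS} T.~Banakh, S.~Bardyla, {\em Subgroups of categorically closed semigroups}, arXiv:2209.08013.

\bibitem{ACS} T.~Banakh, S.~Bardyla, {\em Absolutely closed semigroups}, arXiv:2207.12778.

\bibitem{BV} T.~Banakh, M.~Vovk, {\em Categorically closed unipotent semigroups}, arXiv:2208.00072.

\bibitem{Bass} H.~Bass, {\em Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. {\bf 95} (1960), 466--488.

\bibitem{BGP} T.~Berezovski, O.~Gutik, K.~Pavlyk, {\em Brandt extensions and primitive topological inverse semigroups}, arXiv:1005.4111.

\bibitem{Bou} N.~Bourbaki, {\em General Topology, Chapters 1--4}, Springer, 1989.

\bibitem{CP} A.H.~Clifford, G.B.~Preston, {\em The Algebraic Theory of Semigroups}, Vol.~I, Amer. Math. Soc., 1961.

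\bibitem{GP} O.~Gutik, K.~Pavlyk, {\em On topological semigroups of matrix units}, Semigroup Forum {\bf 71} (2005), 389--400.

\bibitem{KOO} A.~Klyachko, A.~Olshanskii, D.~Osin, {\em On topologizable and non-topologizable groups}, Topology Appl. {\bf 160} (2013), 2104--2120.

\bibitem{Stepp} J.W.~Stepp, {\em Algebraic maximal semilattices}, Pacific J. Math. {\bf 58} (1975), 243--248.

\end{thebibliography}
\end{document}
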